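\documentclass{amsart}

\usepackage{amssymb,amsthm,amsmath}

\title[Graphs of multicontractions]{Graphs of multicontractions and automorphisms of the unit ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thma}{Theorem A}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\DD}{\mathcal D}
\newcommand{\EE}{\mathcal E}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\BBB}{\mathbb B}
\newcommand{\CCC}{\mathbb C}
\newcommand{\bH}{\mathbf H}
\newcommand{\z}{\mathbf z}
\newcommand{\one}{\mathbf 1}

\begin{document}

\begin{abstract}
A \emph{multicontraction} is a tuple $T=(T_1,\dots,T_n)$ of Hilbert space operators that forms a contractive row. By a theorem of Benhida and Timotin, an automorphism of the unit ball acts on the characteristic function of $T$ by a change of variable, and it preserves the classes $C_0$, $C_1$, c.n.c., as well as the multishifts. We give a short elementary proof, in which the characteristic function and the three classes are read off from the graphs of $T$ and~$T^*$.
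\end{abstract}

\maketitle

\section{Introduction}

Operators $T_1,\dots,T_n$ on a Hilbert space $\HH$ form a \emph{multicontraction} $T$ when $\sum_i T_iT_i^*\le\one$. The characteristic function of Sz.-Nagy and Foias~\cite{SNF} was extended to such tuples by Popescu~\cite{P1}. For commuting tuples, Bhattacharyya, Eschmeier and Sarkar~\cite{BES1} defined it as an analytic function $\theta_T$ on the unit ball $\BBB^n$ of $\CCC^n$.

Benhida and Timotin~\cite[Theorem 6.3]{BT1} determined the effect of an automorphism $\alpha$ of $\BBB^n$ on a commuting multicontraction: $\alpha(T)$ is pure, of class $C_1$, or completely noncoisometric exactly when $T$ is; $\theta_{\alpha(T)}$ coincides with $\theta_T\circ\alpha^{-1}$; and multishifts go to multishifts of the same multiplicity. Their proof of the coincidence rests on a long computation with fractional transforms. The other assertions are obtained one at a time, using a functional model, Arveson's dilation theorem, and a description of the class $C_1$ by outer functions.

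A weaker form of coincidence was found independently in~\cite{BES2}. A second proof of full coincidence, which also covers noncommuting tuples, appears in~\cite{BT2}. It replaces the computation by the calculus of Redheffer products, a structure lemma for unitary operator matrices, and Voiculescu's unitaries on the Fock space. Noncommuting tuples are also treated by Popescu~\cite[Section 4]{P2}, who derives the invariance of purity from the minimal isometric dilation.

This note proves the whole theorem without models, dilations, or composition rules for fractional transforms. Section~2 fixes the notation and quotes the classical formula for automorphisms on which the proof relies. In Section~3 we describe both $\theta_T$ and the operator $A_\infty(T)$, which defines the three classes, in terms of the graphs of $T$ and $T^*$. In Section~4 we observe that a single scalar matrix carries these graphs onto the corresponding ones for $\alpha(T)$, and the theorem follows. Its three statements about classes come from one equality, $A_\infty(\alpha(T))=A_\infty(T)$.

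Several ingredients have a history. Regarding fractional transforms as $J$-unitary operators acting on graphs is classical; see Krein and Shmul'yan~\cite{KS}. The kinship between such operators and Redheffer products is noted in~\cite{BT2}. For one contraction, a geometric description of the characteristic function, in the spirit of Lemma~\ref{le:theta}, is given by Wang~\cite{W}, and the M\"obius invariance of $A_\infty$ is proved by Geh\'er~\cite[Section 4]{G}. For the multishift we use the standard kernel argument for weighted composition operators; see~\cite{Le} and \cite[Section 9]{DRS}.

\section{Preliminaries and notations}

We identify a tuple $T$ with the row operator $(T_1\ \cdots\ T_n):\HH^n\to\HH$. Its entries need not commute. A point $z\in\BBB^n$ is viewed as a row vector, and gives the strict contraction $\z=(z_1\one\ \cdots\ z_n\one):\HH^n\to\HH$.

Let $T$ be a multicontraction. The operators $D_T=(\one-T^*T)^{1/2}$ and $D_{T^*}=(\one-TT^*)^{1/2}$ satisfy $TD_T=D_{T^*}T$; the closures of their ranges are denoted by $\DD_T$ and $\DD_{T^*}$. The \emph{characteristic function} of $T$ is
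\begin{equation}\label{eq:theta}
\theta_T(z)=-T+D_{T^*}(\one-\z T^*)^{-1}\z D_T:\DD_T\to\DD_{T^*},\qquad z\in\BBB^n.
\end{equation}
Two operator valued functions $\Theta,\Theta'$ \emph{coincide} if $\Theta'(z)\Omega=\Omega_*\Theta(z)$ for some unitaries $\Omega,\Omega_*$ independent of $z$.

Put $\rho_T(X)=\sum_i T_iXT_i^*$ for $X\in\LL(\HH)$. The positive operators $\rho_T^k(\one)$ decrease to a strong limit $A_\infty(T)$. One calls $T$ \emph{pure} (or $C_0$) if $A_\infty(T)=0$, of \emph{class $C_1$} if $A_\infty(T)$ is injective, and \emph{completely noncoisometric} (c.n.c.) if $\one-A_\infty(T)$ is injective.

Let $\bH$ be the Hilbert space of functions on $\BBB^n$ with reproducing kernel $k_w(z)=(1-\langle z,w\rangle)^{-1}$. The multiplications by the coordinates form a multicontraction $S$ on $\bH$, and $S_i^*k_w=\bar w_ik_w$. A \emph{multishift} of multiplicity $\dim\EE$ is a tuple unitarily equivalent to $S\otimes\one_\EE$.

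About automorphisms we need only the following~\cite[2.2.1 and Theorem 2.2.5]{Ru}.

\begin{thma}
Let $\alpha=(\alpha_1,\dots,\alpha_n)$ be an analytic automorphism of $\BBB^n$. Put $\lambda=\alpha^{-1}(0)$ and $c(z)=(1-|\lambda|^2)^{-1/2}(1-\langle z,\lambda\rangle)$. Then the functions $c\alpha_i$ are polynomials of degree at most one, and
\begin{equation}\label{eq:rudin}
c(z)\overline{c(w)}\,\bigl(1-\langle\alpha(z),\alpha(w)\rangle\bigr)=1-\langle z,w\rangle,\qquad z,w\in\BBB^n.
\end{equation}
\end{thma}

If $T$ is a multicontraction, then $\|\sum_i\bar\lambda_iT_i\|\le|\lambda|<1$, so $c(T)$ is invertible. The tuple $\alpha(T)$ is defined by
\begin{equation}\label{eq:alphaT}
\alpha_i(T)=c(T)^{-1}(c\alpha_i)(T),\qquad i=1,\dots,n.
\end{equation}
For commuting $T$ this is the commuting tuple given by the analytic functional calculus. In particular, $\alpha(\z)$ is the row associated with the point $\alpha(z)$.

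\section{Graphs of multicontractions}

Equip $\KK=\HH\oplus\HH^n$ with the indefinite form
\[
[(h,x),(h',x')]=\langle h,h'\rangle-\langle x,x'\rangle .
\]
To any row operator $T:\HH^n\to\HH$ we attach two subspaces of $\KK$, the graphs
\[
\NN_T=\{(Tx,x):x\in\HH^n\},\qquad \PP_T=\{(h,T^*h):h\in\HH\}.
\]
Since $[(y,x),(h,T^*h)]=\langle y-Tx,h\rangle$, we have
\begin{equation}\label{eq:perp}
\NN_T=\{u\in\KK: [u,v]=0\text{ for all }v\in\PP_T\}.
\end{equation}

The form is nonnegative on $\PP_T$ exactly when $T$ is a multicontraction. In that case, define $d_T:\NN_T\to\DD_T$ and $d_{T^*}:\PP_T\to\DD_{T^*}$ by
\[
d_T(Tx,x)=D_Tx,\qquad d_{T^*}(h,T^*h)=D_{T^*}h .
\]
These linear maps have dense range, and
\begin{equation}\label{eq:norms}
\|d_Tu\|^2=-[u,u],\qquad \|d_{T^*}v\|^2=[v,v].
\end{equation}

The next two lemmas express $\theta_T$ and $A_\infty(T)$ through the graphs.

\begin{lemma}\label{le:theta}
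Suppose $T$ is a multicontraction, $z\in\BBB^n$, and $u\in\NN_T$. There is exactly one $v\in\PP_T$ with $u+v\in\NN_\z$, and it satisfies
\[
\theta_T(z)\,d_Tu=d_{T^*}v .
\]
\end{lemma}

\begin{proof}
Write $u=(Tx,x)$ and $v=(h,T^*h)$. The condition $u+v\in\NN_\z$ reads $Tx+h=\z(x+T^*h)$. Subtracting $\z T^*(Tx+h)$ from both sides turns it into
\[
(\one-\z T^*)(Tx+h)=\z D_T^2x ,
\]
whose only solution is $h=-Tx+(\one-\z T^*)^{-1}\z D_T^2x$. Applying $D_{T^*}$ and using $D_{T^*}T=TD_T$, we get $D_{T^*}h=\theta_T(z)D_Tx$.
\end{proof}

For $X\in\LL(\HH)$, let $\tilde X=X\oplus\dots\oplus X$ act on $\KK=\HH^{n+1}$.

\begin{lemma}\label{le:A}
If $T$ is a multicontraction, then $A_\infty(T)$ is the largest selfadjoint operator $X\le\one$ such that $\tilde X\PP_T\subset\NN_T$.
\end{lemma}

\begin{proof}
The vector $\tilde X(h,T^*h)$ lies in $\NN_T$ if and only if $Xh=\sum_iT_iXT_i^*h$. So the inclusion means $\rho_T(X)=X$, and the claim is the well known maximality of $A_\infty(T)$ among fixed points. Indeed, $A_\infty(T)$ is fixed because $\rho_T$ is strongly continuous. If $X\le\one$ is fixed, then $X=\rho_T^k(X)\le\rho_T^k(\one)$ for all $k$, whence $X\le A_\infty(T)$.
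\end{proof}

\section{Automorphisms of the unit ball}

Scalar matrices of order $n+1$ act on $\KK=\HH^{n+1}$ in the natural way, and they commute with every $\tilde X$.

\begin{lemma}\label{le:g}
For each analytic automorphism $\alpha$ of $\BBB^n$ there is an invertible scalar matrix $g$ which preserves the form $[\cdot,\cdot]$ and satisfies
\[
g\PP_T=\PP_{\alpha(T)},\qquad g\NN_T=\NN_{\alpha(T)}
\]
for every multicontraction $T$. In particular, $\alpha(T)$ is a multicontraction.
\end{lemma}

\begin{proof}
Let $G$ be the matrix whose columns list the coefficients of the affine functions $c,c\alpha_1,\dots,c\alpha_n$. Thus $(1\ \ z)\,G=c(z)\,(1\ \ \alpha(z))$ and, by~\eqref{eq:alphaT},
\begin{equation}\label{eq:G}
(\one\ \ T)\,G=c(T)\,(\one\ \ \alpha(T)).
\end{equation}
With $J=\operatorname{diag}(1,-1,\dots,-1)$, identity~\eqref{eq:rudin} says that
\[
(1\ \ z)\,GJG^*\,(1\ \ w)^*=(1\ \ z)\,J\,(1\ \ w)^*,\qquad z,w\in\BBB^n.
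\]
The rows $(1\ \ z)$ span $\CCC^{n+1}$, so $GJG^*=J$. Hence $g=G^*$ is invertible and preserves the form $[u,v]=\langle Ju,v\rangle$.

Taking adjoints in~\eqref{eq:G} gives
\begin{equation}\label{eq:g}
g(h,T^*h)=\bigl(c(T)^*h,\ \alpha(T)^*c(T)^*h\bigr).
\end{equation}
As $c(T)$ is invertible, $g\PP_T=\PP_{\alpha(T)}$. The form is therefore nonnegative on $\PP_{\alpha(T)}$, and $g\NN_T=\NN_{\alpha(T)}$ by~\eqref{eq:perp}.
\end{proof}

We can now put the pieces together.

\begin{theorem}\label{th:main}
Let $T$ be a multicontraction and $\alpha$ an analytic automorphism of~$\BBB^n$.

{\rm(i)} $A_\infty(\alpha(T))=A_\infty(T)$. In particular, each of the classes c.n.c., $C_0$, $C_1$ contains $\alpha(T)$ if and only if it contains $T$.

{\rm(ii)} The functions $\theta_{\alpha(T)}$ and $\theta_T\circ\alpha^{-1}$ coincide.

{\rm(iii)} When $T$ is a multishift, so is $\alpha(T)$, and the multiplicities are equal.
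\end{theorem}

\begin{proof}
Put $R=\alpha(T)$, and take $g$ from Lemma~\ref{le:g}.

(i) Since $g$ is invertible and commutes with $\tilde X$, the inclusions $\tilde X\PP_T\subset\NN_T$ and $\tilde X\PP_R\subset\NN_R$ are equivalent. Now apply Lemma~\ref{le:A}.

(ii) By~\eqref{eq:norms} and Lemma~\ref{le:g}, the formulas
\[
\Omega\, d_Tu=d_R\,gu\quad(u\in\NN_T),\qquad
\Omega_*d_{T^*}v=d_{R^*}gv\quad(v\in\PP_T)
\]
define isometries with dense domains and dense ranges. They extend to unitaries $\Omega:\DD_T\to\DD_R$ and $\Omega_*:\DD_{T^*}\to\DD_{R^*}$.

Given $z\in\BBB^n$ and $u\in\NN_T$, choose $v\in\PP_T$ with $u+v\in\NN_\z$. Lemma~\ref{le:g}, applied to $T$ and to $\z$, shows that $gu\in\NN_R$, $gv\in\PP_R$, and $gu+gv\in\NN_{\alpha(\z)}$. Using Lemma~\ref{le:theta} first for $R$ and then for $T$, we obtain
\[
\theta_R(\alpha(z))\,\Omega\,d_Tu
=\theta_R(\alpha(z))\,d_R\,gu
=d_{R^*}gv
=\Omega_*d_{T^*}v
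=\Omega_*\theta_T(z)\,d_Tu .
\]
By density, $\theta_R(\alpha(z))\,\Omega=\Omega_*\theta_T(z)$ for all $z\in\BBB^n$, which is (ii).

(iii) Formula~\eqref{eq:alphaT} respects unitary equivalence and tensoring with $\one_\EE$, so it suffices to show that $\alpha(S)$ is unitarily equivalent to $S$. By~\eqref{eq:rudin}, the assignment
\[
Uk_w=k_{\alpha(w)}\big/\,\overline{c(w)},\qquad w\in\BBB^n,
\]
preserves inner products. The kernels span a dense subspace of $\bH$ and $\alpha$ is onto, so $U$ extends to a unitary operator on $\bH$. From $S_i^*k_w=\bar w_ik_w$ and~\eqref{eq:alphaT} we get $\alpha_i(S)^*k_w=\overline{\alpha_i(w)}\,k_w$. Therefore
\[
U\alpha_i(S)^*k_w=\overline{\alpha_i(w)}\,Uk_w=S_i^*Uk_w,
\]
and so $U\alpha_i(S)U^*=S_i$ for all $i$.
\end{proof}

For commuting $T$ this contains~\cite[Theorem 6.3]{BT1}. (In the preprint version of that statement, $C_0$ and $C_1$ are listed in opposite orders on the two sides of the equivalence. This is a misprint, as the case $\alpha=\mathrm{id}$ shows.)

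\begin{remark}
The same argument allows an operator variable. For a strict contraction $Z:\HH^n\to\HH$, define $\theta_T(Z)$ by putting $Z$ in place of $\z$ in~\eqref{eq:theta}. Lemma~\ref{le:theta} still holds, since its proof needs only the invertibility of $\one-ZT^*$. By~\eqref{eq:norms} and~\eqref{eq:g}, $\|D_{\alpha(Z)^*}c(Z)^*h\|=\|D_{Z^*}h\|$; thus $D_{\alpha(Z)^*}$ is bounded below, and $\alpha(Z)$ is again a strict contraction. The proof of (ii) then gives
\[
\theta_{\alpha(T)}(\alpha(Z))\,\Omega=\Omega_*\theta_T(Z).
\]
Applied to tuples of the form $\one\otimes T$ and $Z\otimes\one$, for which the unitaries become $\one\otimes\Omega$ and $\one\otimes\Omega_*$, this is the transformation rule for the free holomorphic characteristic function in~\cite[Section 4]{P2}.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BT1} C. Benhida, D. Timotin: Characteristic functions for multicontractions and automorphisms of the unit ball, \emph{Integral Equations Operator Theory} {\bf 57} (2007), 153--166; arXiv:math/0509094.

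\bibitem{BT2} C. Benhida, D. Timotin: Some automorphism invariance properties for multicontractions, \emph{Indiana Univ. Math. J.} {\bf 56} (2007), 481--499; arXiv:math/0607578.

\bibitem{BES1} T. Bhattacharyya, J. Eschmeier, J. Sarkar: Characteristic function of a pure commuting contractive tuple, \emph{Integral Equations Operator Theory} {\bf 53} (2005), 23--32.

\bibitem{BES2} T. Bhattacharyya, J. Eschmeier, J. Sarkar: On c.n.c. commuting contractive tuples, \emph{Proc. Indian Acad. Sci. Math. Sci.} {\bf 116} (2006), 299--316; arXiv:math/0509162.

\bibitem{DRS} K.R. Davidson, C. Ramsey, O.M. Shalit: The isomorphism problem for some universal operator algebras, \emph{Adv. Math.} {\bf 228} (2011), 167--218; arXiv:1010.0729.

\bibitem{G} Gy.P. Geh\'er: Positive operators arising asymptotically from contractions, \emph{Acta Sci. Math. (Szeged)} {\bf 79} (2013), 273--287; arXiv:1407.1278.

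\bibitem{KS} M.G. Krein, Yu.L. Shmul'yan: On linear-fractional transformations with operator coefficients, \emph{Amer. Math. Soc. Transl. (2)} {\bf 103} (1974), 125--152.

\bibitem{Le} T. Le: Self-adjoint, unitary, and normal weighted composition operators in several variables, \emph{J. Math. Anal. Appl.} {\bf 395} (2012), 596--607; arXiv:1207.5980.

\bibitem{P1} G. Popescu: Characteristic functions for infinite sequences of noncommuting operators, \emph{J. Operator Theory} {\bf 22} (1989), 51--71.

\bibitem{P2} G. Popescu: Free holomorphic automorphisms of the unit ball of $B(\HH)^n$, \emph{J. Reine Angew. Math.} {\bf 638} (2010), 119--168; arXiv:0810.0451.

\bibitem{Ru} W. Rudin: \emph{Function Theory in the Unit Ball of $\CCC^n$}, Springer-Verlag, New York--Berlin, 1980.

\bibitem{SNF} B. Sz.-Nagy, C. Foias: \emph{Harmonic Analysis of Operators on Hilbert Space}, North-Holland, Amsterdam, 1970.

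\bibitem{W} Y. Wang: A new functional model for contractions, preprint, arXiv:2503.13977.

\end{thebibliography}

\end{document}
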